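# The minimal mass of neutrino clouds around pion stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pion star is protected from weak decay by degenerate neutrinos, which must be held in place by an external cloud. The mass of this cloud has been estimated only in the fluid approximation, which fails in almost all of its volume. We treat the cloud kinetically and allow an arbitrary static, spherically symmetric distribution. If the neutrino energies, as measured at infinity, do not exceed $\mathcal E$, we prove that the least possible total mass equals $M_{\rm Pl}^3/\mathcal E^2+R_*\mu_*/(Gm)$ up to constant factors. Here $R_*$ is the core radius, $\mu_*$ is the boundary chemical potential, and $m$ is the neutrino mass. Every cloud of bound neutrinos of two flavours is heavier than $4\cdot10^{16}\,(1\,{\rm eV}/m)^2M_\odot$. Collisionless solutions which are lighter by almost seven orders of magnitude exist at $m=1$ eV, but they require unbound neutrinos trapped in thin shells.

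## I. INTRODUCTION

Self-gravitating Bose condensates of charged pions, or pion stars (PS), have been studied with equations of state (EoS) from lattice QCD [1], chiral perturbation theory [2], and phenomenological models [3]. The condensate survives only if its decays are Pauli blocked by a dense neutrino gas [1,4]. The neutrino pressure does not vanish where the condensate ends, so the star has to be surrounded by a cloud.

Stashko et al. [3] found that the heaviest core has $M_*\simeq19M_\odot$ and $R_*\simeq120$ km, almost independently of the pion EoS. Continuing the Tolman–Oppenheimer–Volkoff (TOV) solution outward, they estimated a cloud radius of $2.4\cdot10^{18}$ km and a mass of order $10^{17}M_\odot$ for $m=1$ eV. This mass is their reason for doubting that PS exist. They also found that local equilibrium is lost beyond about $10^5$ km, and noted that a kinetic description is needed there. The estimate thus extrapolates the fluid equations over thirteen decades in radius. It leaves open whether an anisotropic cloud could be much lighter.

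The use of phase-space constraints goes back to Tremaine and Gunn [5]. Relativistic fermion stars have been calculated for isotropic [6] and particular anisotropic [7] distributions. For arbitrary distributions one has the compactness bound of Andréasson [8], with a short proof by Karageorgis and Stalker [9]. Phase-plane barriers for compactness originate with Bondi [10] and were recently applied to isotropic fermions [11]. Static collisionless shells were constructed in Refs. [12–15]. To our knowledge, no lower bound on the mass has been given that follows from the Pauli principle, holds for all distributions, and remains valid at the very large redshift needed in a PS.

In the present paper we prove such a bound and construct solutions showing that its scaling is optimal. Section II defines the model and states the result. Section III collects consequences of the Einstein equations. The lower and upper bounds are proved in Secs. IV and V. Section VI gives numerical values, and Sec. VII is a summary.

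## II. PION STAR WITH A KINETIC CLOUD

### A. The core and the cloud

We use $\hbar=c=1$ and $M_{\rm Pl}=G^{-1/2}$, and set $G=1$ in the derivations. The metric is

$$ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{1-2M(r)/r}+r^2d\Omega^2,\qquad \Phi(\infty)=0. \tag{1}$$

The total mass $M_\infty=M(\infty)$ is finite, and $Z=e^{-\Phi}$ is the redshift factor.

The core, $r\le R_*$, is any regular TOV solution that contains degenerate neutrinos. Their chemical potential decreases outward to the value $\mu_*\simeq m_\pi+m_e$ at $R_*$, where they carry all the pressure. The only condition on the core EoS is

$$0\le 3P\le\varepsilon. \tag{2}$$

For ideal pion and lepton gases this holds at every density.

It also holds for any causal pion EoS as long as $\mu_\pi\le\sqrt2\,\mu_0$, where $\mu_0\simeq m_\pi$ is the condensation threshold. Indeed, causality makes $n_\pi/\mu_\pi$ nondecreasing. Hence $p_\pi\le n_\pi(\mu_\pi^2-\mu_0^2)/2\mu_\pi$, and $\varepsilon_\pi-3p_\pi=\mu_\pi n_\pi-4p_\pi\ge0$. In the cores of Ref. [2], $\mu_\pi$ exceeds $m_\pi$ by only about 2% up to the maximal mass.

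The cloud, $r>R_*$, consists of neutrinos of mass $m$ with $g$ internal states ($g=2$ in Ref. [3]). Their distribution satisfies $0\le f\le1$, and at $R_*$ it fills the Fermi sphere of the core. With $k_0=\sqrt{m^2+k^2}$, the energy density and the radial and transverse pressures are

$$(\varepsilon,\;p_r,\;2p_\perp)=g\int\frac{d^3k}{(2\pi)^3}\,\frac{f}{k_0}\,(k_0^2,\;k_r^2,\;k_\perp^2). \tag{3}$$

Therefore $p_r$, $p_\perp$, and $T=\varepsilon-p_r-2p_\perp$ are nonnegative everywhere. We take $\varepsilon$ and $p_\perp$ to be piecewise continuous and $p_r$ to be continuous. In a collisionless cloud $f$ is constant along orbits, which conserve $E=e^\Phi k_0$ and $L=rk_\perp$.

### B. Confinement condition

Let $E_F=\mu_*e^{\Phi(R_*)}$. We define $\mu(r)=E_FZ(r)$, the local energy of a neutrino that left the core at the Fermi surface. A static star requires

$$E_F\le m,\qquad\text{that is,}\qquad Z_*\equiv Z(R_*)\ge\mu_*/m. \tag{4}$$

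To see this, suppose that $m<E_1<E_F$. Outgoing orbits with $E_1<E<E_F$ and $L<R_*\sqrt{E_1^2-m^2}$ have no turning point, and they carry $f=1$. They give $\varepsilon\ge{\rm const}/r^2$ at large $r$, so the mass is infinite.

If the neutrinos behave as an equilibrium fluid out to some radius beyond $R_*$, then $\mu(r)$ is their chemical potential, and the same argument applies at that radius.

### C. Minimal mass

Fix a core with $\mu_*\ge30\,m$. For $\mathcal E\ge m$, let $M_{\min}(\mathcal E)$ be the infimum of $M_\infty$ over all static collisionless clouds with $f=0$ for $E>\mathcal E$. Our main result is

$$
\max\left\{\frac1{72}\sqrt{\frac{2\pi}{g}}\,\frac{M_{\rm Pl}^3}{\mathcal E^2},\ \frac{R_*\mu_*}{8Gm}\right\}
\le M_{\min}(\mathcal E)\le
\max\left\{C\,\frac{M_{\rm Pl}^3}{\mathcal E^2},\ \frac{R_*\mu_*}{2Gm}\right\}. \tag{5}
$$

Here and below $C$ denotes positive constants that depend only on $g$. The case $\mathcal E=m$ describes clouds in which every neutrino is gravitationally bound.

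The proof of the lower bound uses only the Einstein equations, the Pauli principle, and Eqs. (2)–(4). It therefore also covers clouds with collisions, provided that (4) holds.

## III. ANISOTROPIC TOV EQUATIONS

### A. Bounds on the local variables

A dot denotes $d/d\tau$ with $\tau=\ln r$. A hat denotes multiplication by $4\pi r^2$. Put $x=M(r)/r$ and $u=\sqrt{1-2x}$. The field equations are

$$\dot x=\hat\varepsilon-x,\qquad \dot\Phi\equiv\alpha=\frac{x+\hat p_r}{1-2x},\qquad \dot{\hat p}_r=2\hat p_\perp-\alpha(\hat\varepsilon+\hat p_r). \tag{6}$$

Following Ref. [9], we introduce $s=u(2+\alpha)$. We also define $q=u(1-\alpha)=3u-s$. For $w=u\alpha$, Eqs. (6) give $u\dot w=\hat\varepsilon+2\hat p_\perp-x-w^2$ and $u\dot u=x-\hat\varepsilon$. It follows that

$$s^2-q^2=3+6\hat p_r,\qquad 3u\dot s=3-(s^2-sq+q^2)-3\hat T. \tag{7}$$

At the centre $s=2$. Since $s^2-sq+q^2\ge3s^2/4$, we have $\dot s\le0$ whenever $s\ge2$. Thus $s\le2$ everywhere. Together with the first of Eqs. (7) and $3u=s+q$, this reproduces the bounds of Refs. [8,9]:

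$$\sqrt3\le s\le2,\qquad |q|\le1,\qquad \hat p_r\le\tfrac16,\qquad u\ge\tfrac13,\qquad x\le\tfrac49. \tag{8}$$

We need two further consequences. First, $s^2-sq+q^2\le7$ and $\hat T\le\hat\varepsilon$. Inserting these into (7) and into $u\dot q=3(x-\hat\varepsilon)-u\dot s$ gives

$$\dot s\ge-4-3\hat T,\qquad \dot q\le8. \tag{9}$$

Second, $s^2\ge3$ implies $3u\dot s\le sq$, while $d\ln(rZ)/d\tau=q/u$. Hence $rZ/s^3$ is nondecreasing, and

$$r'Z(r')\ge(\sqrt3/2)^3\,rZ(r)\qquad\text{for } r'\ge r. \tag{10}$$

### B. Redshift and total mass

The metric obeys

$$e^{2\Phi(r)}\ge1-2M_\infty/r. \tag{11}$$

A comparison of this type was used for black holes in Ref. [16]. For the proof, let $Y=e^{2\Phi}(1+2\alpha)$. Equations (6) give

$$\frac{\dot Y}{Y}=\frac{2\left[(\hat\varepsilon+\hat p_r)(1+\alpha)+2\hat p_\perp\right]}{1+2\hat p_r}\ge0 .$$

Finite mass implies $\int^\infty\hat p_r\,dr<\infty$. Therefore $Y\to1$ and $\Phi=-M_\infty/r+o(1/r)$ at infinity. The function $r(1-e^{2\Phi})$ has $r$-derivative $1-Y\ge0$ and limit $2M_\infty$, which proves (11).

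Since $Z_*>\sqrt3$, Eq. (11) gives $R_*<3M_\infty$. It also gives $Z(3M_\infty)\le\sqrt3$. Applying (10) between these two radii, we obtain $R_*Z_*\le8M_\infty$. With (4), this is the second lower bound in (5).

## IV. LOWER BOUND FROM THE PAULI PRINCIPLE

The local neutrino energy is at most $\mathcal EZ$. Setting $f=1$ on all allowed states in (3), we find in the cloud

$$\hat\varepsilon\le\eta^2,\qquad \hat p_r\le\eta^2/3,\qquad \eta\equiv KrZ^2,\qquad K=\sqrt{g/2\pi}\;\mathcal E^2. \tag{12}$$

The distribution function can now be eliminated. Only the following relations remain:

$$\dot x\le\eta^2-x,\qquad \dot\eta=(1-2\alpha)\eta,\qquad 0\le\alpha\le\frac{x+\eta^2/3}{1-2x},\qquad x\le\frac49. \tag{13}$$

We will show that they force

$$\eta(r)\ge\tfrac19\qquad\text{wherever}\qquad Z(r)\le Z_*/15. \tag{14}$$

The idea is that $\eta$ can decrease only where $x$ is large, whereas at small $\eta$ there is too little matter to keep $x$ large.

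### A. An invariant region

Define

$$V=x+\frac{\kappa}{\eta^2},\qquad \kappa=\frac1{390},\qquad x_0=\frac5{11}-81\kappa\simeq0.24685,$$

and let $\mathcal D=\{V\le5/11,\ \eta\ge1/9\}$. We claim that a solution cannot leave $\mathcal D$ as $r$ increases.

On the side $\eta=1/9$ we have $x\le x_0$. Then $4x+2\eta^2/3<0.996$, so that $\alpha<1/2$ and $\dot\eta>0$.

For the side $V=5/11$, Eqs. (13) give

$$(1-2x)\dot V\le(1-2x)(\eta^2-x)+\frac{2\kappa}{\eta^2}\left(4x-1+\frac23\eta^2\right). \tag{15}$$

Put $z=5-11x$. On this side $z\ge1/9$ and $\eta^2=11\kappa/z$. The right-hand side of (15) becomes

$$\frac\kappa z+\frac{10\kappa}3-\frac{5-9z+6z^2}{121}\le-\frac{6z^3-9z^2+3.96z-0.32}{121\,z}.$$

The cubic exceeds $0.017$ at $z=1/9$. At its only local minimum, $z=1/2+\sqrt{0.03}$, it exceeds $0.097$. It is therefore positive for all $z\ge1/9$.

The right-hand side of (15) is continuous in $(x,\eta)$, so $V$ is strictly decreasing in a neighbourhood of this side. This proves the claim.

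### B. Entry into the invariant region

The solution need not start in $\mathcal D$. The complement of $\mathcal D$ consists of

$$\mathcal D_1=\{V>5/11,\ x>x_0\},\qquad \mathcal D_2=\{\eta<1/9,\ x\le x_0\}.$$

On the line $x=x_0$, $\eta\le1/9$, one has $\dot x<0$. Thus the regions can be visited only in the order $\mathcal D_1,\mathcal D_2,\mathcal D$. We now bound the increase of $\Phi$ in the first two.

In $\mathcal D_1$,

$$\frac{\eta^2}{x}<\frac{\kappa}{x\,(5/11-x)}\le\frac{891}{1560}<\frac47,$$

because the denominator is smallest at $x=4/9$. Hence $\dot x\le-3x/7$, and

$$\alpha\le\frac{25}{21}\,\frac{x}{1-2x}\le-\frac{25}9\,\frac{\dot x}{1-2x}.$$

Integration gives $\Delta\Phi\le\frac{25}{18}\ln[9(1-2x_0)]<2.11$.

In $\mathcal D_2$, put $J=\int\eta^2d\tau$. Integrating $d\eta^2/d\tau=2\eta^2(1-2\alpha)$ gives $J\le1/162+2\Delta\Phi/81$. The first of Eqs. (13) gives $\int x\,d\tau\le J+1/4$. Since $\alpha\le2(x+\eta^2/3)$ in this region,

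$$\Delta\Phi\le\frac12+\frac83J\le\frac12+\frac4{243}+\frac{16}{243}\Delta\Phi,$$

so that $\Delta\Phi<0.56$.

The total increase of $\Phi$ outside $\mathcal D$ is less than $2.67<\ln15$. This proves (14).

### C. Mass and size of the cloud

The redshift factor falls continuously from $Z_*\ge30$ to $1$. At the radius where $Z^2=2$, Eq. (14) applies and gives $r\ge1/(18K)$. At the same radius Eq. (11) gives $M_\infty\ge r/4$. Therefore

$$M_\infty\ge\frac1{72K}, \tag{16}$$

which is the first lower bound in (5).

Nothing in this section required $\mathcal E\ge m$. If the cloud has no neutrinos above the Fermi energy of the core, we may take $\mathcal E=E_F$. Then (14) reads

$$r\,\mu^2(r)\ge\frac19\sqrt{\frac{2\pi}g}\,M_{\rm Pl}\qquad\text{for }\mu(r)\le\mu_*/15. \tag{17}$$

This is the kinetic counterpart of the fluid law $\mu^4\propto r^{-2}$ of Ref. [3]. It says that $\mu(r)$ is at least $0.48$ of its value in the singular fluid solution $\varepsilon=3/(56\pi Gr^2)$ [17]. In a collisionless cloud, nearly radial neutrinos travel out to $\mu=m$. The radius of such a cloud therefore satisfies

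$$R\ge\frac19\sqrt{\frac{2\pi}g}\,\frac{M_{\rm Pl}}{m^2}. \tag{18}$$

Two extensions are immediate. The estimates (12) do not involve the neutrino mass, so for unequal masses the lower bounds in (5) hold with $m$ the lightest mass in the Fermi sea. Also, the sharp energy cutoff is not essential. If $f\le F(E)$, then (12) and (16) hold with $\mathcal E^4=4\int_0^\infty F(E)E^3dE$.

## V. CLOUDS OF NEARLY MINIMAL MASS

We now prove the upper bound in (5). In the constructions below, the additive constant in $\Phi$ is fixed at the end by $\Phi(\infty)=0$.

### A. The isotropic cloud

First take $f=\theta(E_F-E)$, which gives the TOV solution. Let $R\le\infty$ be the radius at which $\psi=\ln(\mu/m)$ vanishes. We bound the mass by adapting the argument of Ref. [18].

In the cloud the local density does not exceed the mean interior density, so $\hat\varepsilon\le3x$. For $R_*\le r\le R/2$, the inequality $\Phi'\ge M(r)/r^2$ gives $\psi\ge x/2$. The Fermi momentum is at least $m\sqrt{2\psi}$, so $\hat\varepsilon\ge m^4r^2\psi^{3/2}/2$. Combining these three inequalities gives $x\le C(m^2r)^{-4}$. Thus

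$$M(r)\le\min\{4r/9,\ Cm^{-8}r^{-3}\}\le C/m^2 .$$

Since $M(r)$ is positive and nondecreasing, $R$ is finite. If $R\ge2R_*$, the decrease of the density gives $M_\infty\le8M(R/2)\le C/m^2$.

Next consider any radius $r_1\ge R_*$ of this solution at which $\mu_1=\mu(r_1)\ge2m$. Let $k_1=\sqrt{\mu_1^2-m^2}$. The pressure there is at least $gk_1^5/(30\pi^2\mu_1)$, so (8) implies

$$g\,r_1^2k_1^5\le\frac{5\pi}4\mu_1,\qquad r_1\mu_1^2\le C. \tag{19}$$

In particular, if $R<2R_*$ then $M_\infty<R_*\le C/\mu_*^2$. In both cases

$$M_\infty\le C/m^2,\qquad E_F<m. \tag{20}$$

### B. Anisotropic components

Keep the isotropic solution for $r\le r_1$, and define

$$b(r)=r\mu(r)/m,\qquad B=b(r_1).$$

By (19), $m^2B\le C$. Our aim is to keep $b$ nearly constant outside $r_1$, so that $\mu$ falls to $m$ already at $r\simeq B$.

For $r>r_1$ we retain only those Fermi-sea orbits that can reach $r_1$:

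$$f_0=\theta(E_F-E)\,\theta(L_0-L),\qquad L_0=r_1k_1\le mB. \tag{21}$$

At $r_1$ this is the full Fermi sphere. Further out, its momenta lie in a cylinder of radius $L_0/r$ and length $2\mu$. Hence, by (19),

$$\hat\varepsilon_0\le\frac{gL_0^2\mu^2}{\pi}\le\frac54\left(\frac{\mu_1}{k_1}\right)^3<2. \tag{22}$$

To $f_0$ we add shells of the type used in Refs. [12–15]:

$$f_j=\theta(E_j-E)\,\theta(L-L_s),\qquad L_s>L_0. \tag{23}$$

Let $\omega=\sqrt{m^2+L_s^2/r^2}$ and $\zeta=\ln(E_jZ/\omega)$. The component (23) is present only where $\zeta>0$. We start it at a radius $a_j$ by choosing $E_j$ so that $\zeta(a_j)=0$, and we cut it off at the next zero of $\zeta$.

No occupied orbit of the shell crosses either end, so the truncated $f_j$ still solves the Vlasov equation. The components have disjoint supports in phase space, so $0\le f\le1$.

The substitution $k_\perp^2\to k_\perp^2+L_s^2/r^2$ shows that $\varepsilon_j$ and $p_{r,j}$ are the energy density and pressure of a cold Fermi gas with mass $\omega$ and chemical potential $\omega e^\zeta$. Its squared Fermi momentum is at least $2\zeta\omega^2$, and its squared Fermi velocity is at most $2\zeta$. Therefore

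$$\hat\varepsilon_j\ge\frac{L_s^4}{2r^2}\,\zeta^{3/2},\qquad \hat p_{r,j}\le\frac{2\zeta}3\hat\varepsilon_j,\qquad \hat T_j\le\frac{m^2}{\omega^2}\hat\varepsilon_j,\qquad \dot\zeta=\frac qu-\frac{m^2}{\omega^2}. \tag{24}$$

The same substitution writes $\varepsilon_0$ and $p_{r,0}$ as differences of two Fermi-gas expressions. All densities are thus $C^1$ functions of $r$ and $\Phi$. Each component obeys the last of Eqs. (6) separately, because it solves the Vlasov equation. The first two of Eqs. (6) then form a regular system for $M$ and $\Phi$, and (8) allows it to be integrated outward without breakdown.

### C. A single shell

Let $0<\delta\le1$, and start a shell at a radius $a$ where $q\ge\delta$. Let $I$ be the $\tau$-interval of length $\delta^2/400$ that begins at $a$. Assume

$$\Gamma\equiv L_s^4/a^2\ge10^{13}\delta^{-10},\qquad m^2/\omega^2\le\delta^2/100\ \text{ on } I. \tag{25}$$

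*Then the shell ends within $I$, and $q\le\delta/2$ at its outer edge.*

By (24), $\dot\zeta>0$ at $a$. At the next zero of $\zeta$ one has $\dot\zeta\le0$, which gives the bound on $q$. It remains to show that this zero occurs in $I$. Suppose instead that $\zeta>0$ throughout $I$ beyond $a$, and let $\zeta_m$ be its maximum.

Equations (6) and (8) give $\int_I\hat\varepsilon\,d\tau=\Delta x+\int_Ix\,d\tau\le1$. On the other hand, $\hat\varepsilon_j\ge\Gamma\zeta^{3/2}/4$ and $\dot\zeta\le1$. Integrating over the interval of length $\zeta_m$ that precedes the maximum, we get $\Gamma\zeta_m^{5/2}\le10$. Thus

$$\zeta_m<1.6\cdot10^{-5}\,\delta^4. \tag{26}$$

Next consider the quantity

$$H=q^2+6\hat p_{r,j}=s^2-3-6\hat p_{r,0}.$$

Initially $H\ge\delta^2$. From (6) and (22) we have $\dot{\hat p}_{r,0}\le2$. From (22), (24) and (25) we have $\hat T\le2+\delta^2\hat\varepsilon_j/100$. Equation (9) then gives $\dot H\ge-52-0.12\,\delta^2\hat\varepsilon_j$, so that $H\ge3\delta^2/4$ on $I$.

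Let $I_-$ be the part of $I$ after $q$ first reaches $-\delta/2$. Divide the rest into $I_0$, where $|q|<\delta/2$, and $I_+$, where $q\ge\delta/2$.

- On $I_0$, the bound on $H$ gives $\hat p_{r,j}\ge\delta^2/12$. By (24), $\hat\varepsilon_j\ge\delta^2/(8\zeta_m)$. Hence $|I_0|\le8\zeta_m/\delta^2$.
- On $I_-$, the bound $\dot q\le8$ keeps $q\le-\delta/4$. Hence $\dot\zeta\le-\delta/4$ and $|I_-|\le4\zeta_m/\delta$.
- On $I_+$ we have $\dot\zeta\ge\delta/4$, while $\dot\zeta\ge-2\delta$ on $I_0$. Hence $|I_+|\le4\zeta_m/\delta+8|I_0|$.

Adding these estimates and using (26), we obtain $|I|\le80\zeta_m/\delta^2<\delta^2/400$. This contradiction proves the statement.

### D. Nested shells

Choose

$$\delta(r)=\frac1{200}\left(\frac rB\right)^{1/5},\qquad L_s^4=\Lambda B^2, \tag{27}$$

where $\Lambda$ is a large constant. At any radius $a\le1.1B$ we then have $\Gamma=\Lambda\,[200\,\delta(a)]^{-10}$. Also $m^2/\omega^2\le m^2B\,\Lambda^{-1/2}(r/B)^2$. Because $m^2B\le C$, we can fix $\Lambda$, depending only on $g$, so that $L_s>L_0$ and (25) holds with $\delta=\delta(a)$ at all these radii.

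Integrate outward from $r_1$. Whenever no shell is active and $q\ge\delta(r)$, start a new one. Stop at the first radius $R$ outside the shells where $\mu\le m$, and continue with the Schwarzschild solution.

Each shell ends with $q\le\delta/2$, and $\dot q\le8$. Successive shells are therefore separated by at least $\delta(r_1)/16$ in $\tau$, so they cannot accumulate.

Between shells, $d\ln b/d\tau=q/u\le3\delta$. Across a complete shell $\zeta$ returns to zero, so by (24) the change of $\ln b$ is $\int(m^2/\omega^2)\,d\tau\le\int3\delta\,d\tau$. At all radii $r\le1.1B$ outside the shells, it follows that

$$b(r)\le B\,e^{15\delta(r)}<1.08\,B.$$

Thus $\mu=mb/r<m$ at any such radius beyond $1.08B$. Each shell has thickness below $10^{-7}$ in $\tau$, so the construction stops at some $R\le1.1B$.

The result is a static, asymptotically flat solution with $E_F\le m$. By (8) its mass is

$$M_\infty\le\frac49R<\frac B2. \tag{28}$$

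It remains to bound the particle energies. Equation (10) gives $b\ge B/2$ for $r\ge r_1$. At the start of each shell $\mu>m$, so

$$E_j=\omega(a_j)\frac{E_F}{\mu(a_j)}\le\frac{L_s}{b(a_j)}+m\le2\Lambda^{1/4}B^{-1/2}+m\le C_1B^{-1/2}. \tag{29}$$

Here $C_1$ depends only on $g$, and the last step uses $m^2B\le C$. The same bound holds for $E_F$.

Given $\mathcal E\ge m$, we now take

$$B=\max\{R_*\mu_*/m,\ C_1^2/\mathcal E^2\}.$$

Along the isotropic solution, $b$ is continuous and starts at $R_*\mu_*/m$. There are two cases.

1. The value $B$ is attained at some $r_1$ with $\mu_1\ge2m$. Then (28) and (29) give a cloud with energies at most $\mathcal E$ and mass below $B/2$.
2. The value $B$ is not attained. Then $B=C_1^2/\mathcal E^2$, and $B$ exceeds the value of $b$ at $\mu=2m$. By (17) that value is at least $1/(Cm^2)$. The isotropic cloud (20) then has $M_\infty\le C/m^2\le C/\mathcal E^2$.

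This completes the proof of (5).

## VI. NUMERICAL VALUES

Table I evaluates the bounds for the core of Ref. [3], with $R_*=120$ km, $\mu_*=140.5$ MeV and $g=2$. We use $M_{\rm Pl}^3/(1\,{\rm eV})^2\simeq1.63\cdot10^{18}M_\odot$. The middle row corresponds to the KATRIN upper limit on the neutrino mass [19].

**Table I.** Lower bounds for clouds of bound neutrinos, and the interval containing the least mass when no restriction is placed on energies. The radius refers to clouds with $E\le E_F$. All values are rounded.

| $m$ [eV] | Mass, Eq. (16) [$M_\odot$] | Radius, Eq. (18) [ly] | Least mass, any $\mathcal E$ [$M_\odot$] |
|---|---|---|---|
| 1 | $4.0\cdot10^{16}$ | $5.0\cdot10^4$ | $(1.4\text{–}5.7)\cdot10^{9}$ |
| 0.45 | $2.0\cdot10^{17}$ | $2.5\cdot10^5$ | $(3.2\text{–}13)\cdot10^{9}$ |
| 0.05 | $1.6\cdot10^{19}$ | $2.0\cdot10^7$ | $(2.9\text{–}11)\cdot10^{10}$ |

For $m=1$ eV the mass and radius bounds lie within factors of about 2.5 and 5 of the fluid estimates of Ref. [3]. They do not depend on the core. In particular, a small core needs as heavy a cloud as a large one, up to a constant factor.

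Any cloud lighter than the bound in the second column must contain neutrinos with $E>m$. These are held only by their angular momentum, and they can escape once deflected onto a nearly radial outward orbit.

The constant $C$ produced by Sec. V is very large, and we have not optimized it. At intermediate $\mathcal E$, the upper bound in (5) therefore establishes the scaling with $\mathcal E$ and $m$, but it is not a useful numerical estimate. The interval in the last column of Table I does not involve $C$.

The shell solutions show that the lower bounds cannot be improved by more than constant factors in collisionless theory. We do not claim that they can form, survive collisions, or be dynamically stable. Instability at large central redshift is known for isotropic families [20].

## VII. SUMMARY

We have determined, up to constant factors, the least mass of a static spherical neutrino cloud that confines a pion star. No assumption of isotropy or local equilibrium is made in the cloud, and the pion EoS enters only through $\varepsilon\ge3P$. The least mass decreases as $M_{\rm Pl}^3/\mathcal E^2$ with the maximal neutrino energy. It then saturates between $1/8$ and $1/2$ of $R_*\mu_*/(Gm)$.

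For bound neutrinos, the order-of-magnitude estimate of Ref. [3] becomes a rigorous inequality. With two flavours and $m\le0.45$ eV, the total mass must exceed $1.9\cdot10^{17}M_\odot$, whatever the velocity distribution. The energy restriction is necessary, since far lighter collisionless solutions exist without it. Even these weigh more than $10^9M_\odot$ for a core of 120 km. Rotating, nonspherical and time-dependent configurations, as well as the cosmological constant, are not covered by the present analysis.
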